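\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
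\newcommand{\sT}{\mathsf{T}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathrm{fr}}
\DeclareMathOperator{\PE}{PE}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\tr}{tr}

\title{The large $N$ index of toric M2-brane theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the superconformal index of the three-dimensional quiver Chern--Simons theories attached to dimer models, which are proposed to describe $N$ M2-branes on toric Calabi--Yau 4-fold cones. For every geometrically consistent dimer model and all generic levels, we prove that the index, summed over all diagonal monopole sectors, converges coefficientwise as $N\to\infty$, and we compute the limit in closed form. Whenever the link of the cone is smooth, the limit is the Kaluza--Klein index of eleven-dimensional supergravity found by Eager--Schmude. This establishes the AdS$_4$/CFT$_3$ index correspondence to all orders for these theories. They include the chiral quivers for $M^{1,1,1}$ and $Q^{2,2,2}$, whose indices were expanded to low order by Imamura--Yokoyama--Yokoyama. The proof identifies the monopole sum with K-theoretic Donaldson--Thomas invariants of the Jacobian algebra, and evaluates these by wall-crossing to Hilbert schemes of points on two crepant resolutions.
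\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $Y=\Spec\bbC[\sigma\cap\Lambda]$ be a Gorenstein toric fourfold cone, smooth away from its apex. Its link $Y_7$ is a Sasaki--Einstein manifold \cite{FOW}. Write $q$ for the character of the holomorphic volume form. For $j=1,2$, let $\Sigma_j$ be the sum of the characters of the lattice points in the relative interiors of the $j$-dimensional faces of $\sigma$. Eager and Schmude \cite[Eqs.~(2.4) and (3.9)]{ES} analysed the Kaluza--Klein spectrum of eleven-dimensional supergravity on $\mathrm{AdS}_4\times Y_7$, and found that its supersymmetric one-particle states are counted, with signs, by
\begin{equation}\label{eq:sugra}
i_Y\coloneqq\Sigma_2+\frac{1-2q}{1-q}\,\Sigma_1-\big(b_2(Y_7)+2\big)\frac{q}{1-q}\,.
\end{equation}
Multi-particle states are then counted by $\PE[i_Y]$. Here $\PE[f]=\exp\sum_{j\geq1}\psi_j(f)/j$, where $\psi_j$ raises every character to its $j^{\rm th}$ power.

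Holography identifies these states with operators in the superconformal field theory of $N$ M2-branes at the apex of $Y$, for $N$ large. For many cones there is a proposed Lagrangian for this theory: a quiver Chern--Simons theory determined by a dimer model and a vector of levels \cite{ABJM,HZ,MS,UY}. Its superconformal index $I_N$ is an explicit sum, over magnetic fluxes, of torus integrals \cite{Kim,IY}. The correspondence therefore predicts an identity of formal series.

\begin{conj}[Index correspondence, \cite{Kim,IYY,ES}]\label{conj:main}
$\displaystyle\lim_{N\to\infty}I_N=\PE[i_Y]$.
\end{conj}

The analogue for four-dimensional quiver theories is known \cite{EST}: there the index is a single matrix integral, which becomes Gaussian at large $N$. In three dimensions the Gaussian computation only accounts for the states with no momentum along the M-theory circle \cite{BM}. The states of momentum $n$ should come from a sum of interacting matrix integrals labelled by tuples of partitions of $n$, and these do not simplify as $N$ grows. They have been compared with supergravity for small momenta or to low order in the fugacities \cite{Kim,IYY,CGKP,ES}.

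In this paper we evaluate the monopole sum exactly, and prove Conjecture~\ref{conj:main} for all geometrically consistent dimer models with generic levels.

\subsection{Setup}\label{sec:setup}
Let $Q=(Q_0,Q_1)$ be the quiver dual to a dimer model on the real 2-torus. Its faces are oriented cycles, and the superpotential $W$ is their sum with signs given by orientation. We write $A$ for the Jacobian algebra. We assume throughout that the dimer model is \emph{geometrically consistent} \cite{Br}: there are rational numbers $\rho_e\in(0,1)$, $e\in Q_1$, with
\[
\sum_{e\in f}\rho_e=2\quad\text{for each face }f,\qquad
\sum_{e\ni a}(1-\rho_e)=2\quad\text{for each }a\in Q_0\,.
\]
Here $e\ni a$ runs over the arrows incident to $a$, with loops counted twice. We put $\delta=(1,\dots,1)\in\bbZ^{Q_0}$ and
\[
B_{ab}\coloneqq\#\{a\to b\}-\#\{b\to a\}\,,\qquad
\langle d,d'\rangle\coloneqq\sum_a d_ad'_a-\sum_{e:a\to b}d_ad'_b\,.
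\]
Then $B\delta=0$. Also $\langle\delta,\delta\rangle$ is even, being minus the number of faces. The quiver is \emph{chiral} if $B\neq0$.

The fugacities $(t_e,q)$ range over the identity component $\sT$ of the subgroup of $(\bbC^\times)^{Q_1}\times\bbC^\times$ defined by
\begin{equation}\label{eq:torus}
\prod_{e\in f}t_e=q\,,\qquad \prod_{e\ni a}\big(q^{1/2}/t_e\big)=q\,.
\end{equation}
We pass to a finite cover of $\sT$ whenever roots of characters are needed. There is one more fugacity $w$, for the monopole charge. Set $\deg t_e=\rho_e$, $\deg q=2$ and $\deg w=0$. Let $\mathsf R$ be the ring of series in the characters of $\sT$, with coefficients in $\bbQ[w^{\pm1}]$, having finitely many terms below any given degree.

Fix a non-zero vector of levels $k\in\bbZ^{Q_0}$ with $k\cdot\delta=0$. For $m\in\bbZ$ let
\begin{align*}
\mathsf c(m,x)&\coloneqq(-1)^{\max(m,0)}\big(q^{1/2}/x\big)^{|m|/2}\prod_{j\geq0}\frac{1-q^{j+1+|m|/2}/x}{1-q^{j+|m|/2}x}\,,\\
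\mathsf v(m,x)&\coloneqq(-1)^{\max(m,0)}q^{-|m|/4}\big(1-q^{|m|/2}x\big)\,.
\end{align*}

\begin{defn}\label{def:index}
The \emph{superconformal index} of rank $N$ is
\begin{multline}\label{eq:index}
I_N\coloneqq\sum_{n\in\bbZ}w^n\sum_{m}\frac{1}{N!^{|Q_0|}}\oint\prod_{a,i}\frac{dz^a_i}{2\pi\mathrm i\,z^a_i}\,(z^a_i)^{k_am^a_i}
\prod_{a}\prod_{i\neq j}\mathsf v\big(m^a_i-m^a_j,z^a_i/z^a_j\big)\\
\times\prod_{e:a\to b}\ \prod_{i,j}\mathsf c\big(m^a_i-m^b_j,t_ez^a_i/z^b_j\big)\,.
\end{multline}
Here $1\leq i,j\leq N$, the integral extracts the constant term in $z$, and the inner sum is over all $(m^a_i)\in(\bbZ^N)^{Q_0}$ with $\sum_im^a_i=n$ for every $a$.
\end{defn}

This is the localisation formula of \cite{Kim,IY}, with the signs for the statistics of monopoles included as in \cite{DGG}. The signs cancel for the ABJM theory, but they matter for chiral quivers. Following \cite{IYY}, we sum over \emph{diagonal} fluxes, those with the same total at each node; this is the topological sector which contains the Kaluza--Klein modes. We will see in Section~\ref{sec:largeN} that only integral powers of $z$ occur and that $I_N\in\mathsf R$.

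Let $\Lambda_Q$ be the lattice obtained from $\bbZ^{Q_1}$ by identifying the boundaries of all faces and discarding torsion. Let $\cC\subset\Lambda_Q\otimes\bbR$ be the cone spanned by the arrows, and let $\partial:\Lambda_Q\to\bbZ^{Q_0}$ send an arrow to its head minus its tail. The fourfold $Y$ probed by the theory is given by \cite{HZ,MS,UY}
\begin{equation}\label{eq:Y}
\Lambda\coloneqq\{(\xi,n)\in\Lambda_Q\times\bbZ\mid\partial\xi=nk\}\,,\qquad
\sigma\coloneqq\{(\xi,n)\in\Lambda\otimes\bbR\mid\xi\in\cC\}\,.
\end{equation}
The lattice point $(\xi,n)$ has character $t^\xi w^n$.

A representation $V$ of $Q$ is $\theta$-\emph{semistable} if $\theta\cdot\dim V=0$ and $\theta\cdot\dim V'\geq0$ for all subrepresentations $V'$. We call $\theta$ \emph{generic} if $\theta\cdot\delta=0$ and every $\theta$-semistable $A$-module of dimension $\delta$ is stable. This holds, for instance, if no non-empty proper subset of the $\theta_a$ sums to zero. The moduli space $X_\theta$ of these modules is then a smooth toric Calabi--Yau threefold, with a natural ample line bundle $L_\theta$. We say that \emph{the levels are generic} if both $k$ and $-k$ are.

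\subsection{Main statements}

\begin{mainthm}[= Theorem~\ref{thm:sugra}]\label{thm:A}
Suppose that the levels are generic and that $Y_7$ is smooth. Then Conjecture~\ref{conj:main} holds. More precisely, there is a constant $C$ such that $I_N$ and $\PE[i_Y]$ agree in all degrees $\leq E$ as soon as $N\geq C(E+1)^2$.
\end{mainthm}

The conifold quiver, which gives the ABJM theory, is the only non-chiral case of Theorem~\ref{thm:A}. The other cases include the $\bbC^3/\bbZ_3$ quiver with arbitrary non-zero levels $k_1,k_2,k_3$, and the toric del Pezzo quivers with generic levels. For example, when the flavour fugacities are set to one, the theories for $M^{1,1,1}$ and $Q^{2,2,2}$ have limiting indices
\[
\prod_{j\geq1}(1-q^j)^{-18j}\qquad\text{and}\qquad\prod_{j\geq1}(1-q^j)^{-16j}\,.
\]

Theorem~\ref{thm:A} follows from a formula which needs no smoothness assumption. For $\theta$ generic and $n\geq1$, define
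\begin{equation}\label{eq:fn}
f_n(\theta)\coloneqq\frac{1}{1-q}\sum_{j=0}^3(-q)^j\,\chi\big(X_\theta,\,L_\theta^{n}\otimes\wedge^jT_{X_\theta}\big)\,,
\end{equation}
where $\chi$ is the $\sT$-equivariant Euler characteristic. Define also
\begin{equation}\label{eq:D}
D_{ab}\coloneqq(1-q)\delta_{ab}-\sum_{e:a\to b}t_e+\sum_{e:b\to a}\frac{q}{t_e}\,,\qquad
I_{\rm pert}\coloneqq\prod_{j\geq1}\frac{(1-q^j)^{|Q_0|}}{\psi_j(\det D)}\,.
\end{equation}

\begin{mainthm}[= Theorem~\ref{thm:limit}]\label{thm:B}
For generic levels,
\[
\lim_{N\to\infty}I_N=I_{\rm pert}\cdot\PE\Big[\sum_{n\geq1}\big(f_n(k)\,w^n+f_n(-k)\,w^{-n}\big)\Big]\,.
\]
\end{mainthm}

Monopoles of positive and negative charge thus see two crepant resolutions, $X_k$ and $X_{-k}$, of one threefold singularity. The main step of the proof concerns the matrix integrals $C_k(\lambda)$ of \eqref{eq:C}, labelled by tuples of partitions, which describe the positive monopoles at large $N$.

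\begin{mainthm}[= Theorem~\ref{thm:monopole}]\label{thm:C}
Let $k$ be generic. For $d\in\bbN^{Q_0}$, let $K_d(k)$ be the sum of the $C_k(\lambda)$ over tuples of size $d$. Then $K_d(k)=0$ unless there is a $k$-semistable $A$-module of dimension $d$, and
\[
\sum_{n\geq0}K_{n\delta}(k)\,w^n=\PE\Big[\sum_{n\geq1}f_n(k)\,w^n\Big]\,.
\]
\end{mainthm}

\subsection{Context and implications}

\subsubsection{Relation to earlier work}
The separation of the large $N$ index into neutral, positive and negative parts is due to Kim \cite{Kim}, and was extended to $\cN=2$ quivers by Imamura--Yokoyama--Yokoyama \cite{IYY}. Proposition~\ref{prop:factor} follows their method. The factorisation of $\det D$ in Lemma~\ref{lem:D} is known from the four-dimensional index \cite{EST,AAM}; we include a short proof. The recent papers \cite{CL,KLP} study monopole sectors of the ABJM index in a further limit of large charge.

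\subsubsection{Chiral quivers}
Chiral quivers have long been the problematic case of AdS$_4$/CFT$_3$, since the usual saddle-point analysis of the sphere partition function breaks down for them \cite{JKPS}. There has been recent progress on the regime in which free energies grow like $N^{3/2}$ \cite{AL,CKKS,Zh}. We consider a different limit, in which the charges stay fixed, and chirality causes two difficulties there as well. The positive and negative parts of a diagonal flux need not be diagonal separately. Moreover, the bulk of the $N$ eigenvalues need not sit at flux zero, so that the limit cannot simply be exchanged with the flux sum. We keep all of these sectors, and show that they cancel because an effective exceptional divisor is never relatively nef.

The decoupling of fluxes whose \emph{total} is non-diagonal was left open in \cite{IYY}. We prove it for the $\bbC^3/\bbZ_3$ quiver in Proposition~\ref{prop:nondiag}, so that for $M^{1,1,1}$ the result holds for the sum over all fluxes.

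\subsubsection{Donaldson--Thomas theory}
A partition labels a nilpotent orbit. Summing over orbits turns $K_d(k)$ into a twisted $\chi_y$-genus of the stack of representations of $Q$. Expansions of this type go back to Heckman--Opdam \cite{HO}, and their geometric form appears in Kazhdan--Okounkov \cite{KO}. On the torus \eqref{eq:torus}, the parameter of the genus is inverse to the character of $W$. The genus then becomes a K-theoretic Donaldson--Thomas invariant in the sense of Nekrasov--Okounkov \cite{NO}.

To compute it we combine non-abelian localisation \cite{Te,HL} with a K-theoretic version of the Engel--Reineke recursion for framed quiver moduli \cite{ER}. The final input is Nekrasov's formula for $\Hilb^n(\bbC^3)$ \cite{Ne}, proved by Okounkov \cite{Ok}. For the three-loop quiver, the unframed integrals are those of D0-brane quantum mechanics, studied in \cite{LY}.

\subsubsection{Scope}
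We take \eqref{eq:sugra} and \eqref{eq:index} as the definitions of the two sides, and make no claim about their derivations from physics. We do not treat non-generic levels, fundamental flavours, or non-toric cones.

\subsection{Organisation of the paper}
Section~\ref{sec:dimer} collects the geometry of dimer models that we need. In Section~\ref{sec:largeN} we reduce $I_N$, for large $N$, to the integrals $C_{\pm k}(\lambda)$. We sum these in Section~\ref{sec:sum}, proving Theorem~\ref{thm:C}. Theorems~\ref{thm:B} and~\ref{thm:A} are proved in Section~\ref{sec:comparison}, which ends with examples.

\section{Dimer models and toric Calabi--Yau threefolds}\label{sec:dimer}

\subsection{Primer on dimer models}
Let $\widetilde\sT=\Hom(\Lambda_Q,\bbC^\times)\supseteq\sT$. It acts on representations of $Q$ so that the matrix entries of the arrow $e$, regarded as functions, have character $t_e$. A bar denotes the dual of a character. A perfect matching is a set $\fp$ of arrows containing exactly one arrow of each face. It defines a linear form $\nu_\fp(\xi)=\sum_{e\in\fp}\xi_e$ on $\Lambda_Q$, that is, a cocharacter of $\widetilde\sT$. Fix a vertex $o\in Q_0$. We use the following standard facts \cite{Br,IU1,IU2}.

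\begin{enumerate}
\item[(D1)] The algebra $A$ is 3-Calabi--Yau and finite over its centre. The centre is the coordinate ring of the toric threefold $X_0$ with cone of monomials $\sigma_0=\cC\cap\ker\partial$. The dual of $\sigma_0$ is the cone over a lattice polygon $\Delta$ of area $|Q_0|/2$. If $P_a$ is the span of the paths starting at $a$, the vertex simple $S_a$ has the equivariant projective resolution
\begin{equation}\label{eq:res}
0\to qP_a\to\bigoplus_{e:b\to a}\frac{q}{t_e}P_b\to\bigoplus_{e:a\to b}t_eP_b\to P_a\to S_a\to0\,.
\end{equation}
\item[(D2)] For generic $\theta$, the morphism $X_\theta\to X_0$ is a projective crepant toric resolution. It carries tautological line bundles $\cL_a$, normalised by $\cL_o=\cO$. We write $L_c=\bigotimes_a\cL_a^{c_a}$. The bundle $L_\theta$ is ample, with polyhedron $\cP_\theta=\cC\cap\partial^{-1}(\theta)$. The arrows vanishing on a toric divisor do so simply and form a perfect matching $\fp$. The form $\nu_\fp$ cuts out the corresponding facet of $\cP_\theta$, and restricts on $\ker\partial$ to the corresponding lattice point of $\Delta$. For a corner of $\Delta$, the matching does not depend on $\theta$.
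\item[(D3)] The bundle $\bigoplus_a\cL_a$ is tilting, with endomorphism algebra $A$ \cite[Thm.~1.4]{IU2}. The functor $\Psi=\bigoplus_a\mathbf R\Gamma(\cL_a\otimes-)$ is thus a derived equivalence. It takes $\cL_a^\vee$ to $P_a$, and $\cO_x$ to the stable module $V_x$ parametrised by $x\in X_\theta$.
\end{enumerate}

\subsection{The torus action}
The second condition in \eqref{eq:torus} does not lose any geometric fugacity.

\begin{lem}\label{lem:onto}
The torus $\sT$ surjects onto the dense torus of $X_\theta$.
\end{lem}
\begin{proof}
The corners of $\Delta$ span the cocharacter space of the dense torus. It is therefore enough to show that $\nu_\fp$ is a cocharacter of $\sT$ for each corner matching $\fp$. Let $x$ be a general point of the corresponding divisor. Then $V_x$ and $S_a$ are supported at different points of $X_0$, so applying $\Hom(-,V_x)$ to the projective resolution of $S_a$ gives an exact complex.

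The arrows of $\fp$ act by zero on $V_x$, so this complex is graded by $\nu_\fp$. Let $g$ be the number of arrows entering $a$, which is also the number leaving it. The vanishing of the Euler characteristic in either degree says that $\fp$ contains $g-1$ of the $2g$ arrows at $a$. This is the second condition in \eqref{eq:torus}.
\end{proof}

By (D1) and (D2), $X_\theta$ has $|Q_0|$ torus-fixed points. For each fixed point $p$, let $x_{p,1},x_{p,2},x_{p,3}$ be the characters of the toric coordinates, and let $\mathsf L_{ap}$ be the character of $\cL_a|_p$. The boundary of a face vanishes simply on every toric divisor, so $x_{p,1}x_{p,2}x_{p,3}=q$.

\begin{lem}\label{lem:D}
We have
\begin{equation}\label{eq:diag}
\sum_{a,b}\mathsf L_{ap}D_{ab}\overline{\mathsf L}_{bp'}=\delta_{pp'}\prod_{i=1}^3(1-x_{p,i})\,.
\end{equation}
If the sides of $\Delta$ are primitive segments, then $\det D=\prod_\xi(1-t^\xi)$, where $\xi$ runs over the primitive generators of the rays of $\sigma_0$.
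\end{lem}
\begin{proof}
We work over $\widetilde\sT$. By \eqref{eq:res}, $(D^{-1})_{ab}$ is the character of the paths from $a$ to $b$ in $A$. By (D3) and localisation, it equals
\[
\chi(\cL_a^\vee\otimes\cL_b)=\sum_p\frac{\overline{\mathsf L}_{ap}\mathsf L_{bp}}{\prod_i(1-x_{p,i})}\,.
\]
The matrix $\mathsf L$ is square, so \eqref{eq:diag} follows.

If a compact toric curve of weight $x$ joins $p$ to $p'$, the corresponding columns of $\mathsf L$ are congruent modulo $1-x$. The curves of weight $x^{\pm1}$ are pairwise disjoint. Hence $\det\mathsf L=c\prod(1-x)$ for some Laurent polynomial $c$, with one factor for each compact toric curve. Taking determinants in \eqref{eq:diag} leaves only the non-compact curves:
\[
c\,\bar c\,\det D=\prod_\xi(1-t^\xi)\,.
\]
The factors on the right are irreducible and pairwise non-associate, and each is self-dual up to a unit. If one of them divided $c$, it would also divide $\bar c$, which is impossible. So $c$ is a unit, and comparing the terms of degree zero gives $c\bar c=1$.
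\end{proof}

\subsection{Semistable modules}
The next argument is modelled on the study of walls by Craw--Ishii \cite{CI}.

\begin{lem}\label{lem:nef}
Let $\theta$ be generic and let $V$ be a $\theta$-semistable $A$-module of dimension $d$. If $L_{Bd}$ is nef over $X_0$, then all Jordan--H\"older factors of $V$ have dimension $\delta$.
\end{lem}
\begin{proof}
Let $S$ be a stable factor of dimension $d'\neq\delta$, and put $\cF=\Psi^{-1}(S)$. For every $x$ we have $\Hom(S,V_x)=\Hom(V_x,S)=0$. By Calabi--Yau duality, $\Ext^i(\cF,\cO_x)=0$ for $i\neq1,2$. So $\cF$ is locally a complex of two vector bundles, in degrees $-2$ and $-1$.

As $S$ is finite-dimensional, $\cF$ is supported over a finite subset of $X_0$. The differential is therefore generically invertible. Its determinant cuts out an effective divisor $\Gamma\neq0$ with the same support as $\cF$, and $\det\cF\cong\cO(-\Gamma)$. Only the fibre over the apex of $X_0$ can contain a divisor, so $S$ is nilpotent and is an iterated extension of vertex simples. By \eqref{eq:res}, $\det\Psi^{-1}(S_a)\cong\bigotimes_b\cL_b^{B_{ab}}$. Since $B$ is antisymmetric, $L_{Bd'}\cong\cO(\Gamma)$.

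Now sum over the factors of $V$, using $B\delta=0$. We find that $L_{Bd}$ is the bundle of an effective exceptional divisor, which is non-zero if some factor has dimension other than $\delta$. By the negativity lemma \cite[Lem.~3.39]{KM}, a relatively nef divisor of this kind is zero.
\end{proof}

The hypothesis holds in particular for $d\in\bbN\delta$. Thus $\Psi$ identifies the zero-dimensional sheaves on $X_\theta$ with the $\theta$-semistable modules of dimension in $\bbN\delta$, and it identifies subsheaves with submodules on which $\theta$ vanishes.

\section{Monopole sectors at large \texorpdfstring{$N$}{N}}\label{sec:largeN}

\subsection{The integrand}
Up to permutations, a flux is a sequence $r=(r_m)_{m\in\bbZ}$ in $\bbN^{Q_0}$ with sum $N\delta$, where $r^a_m=\#\{i\mid m^a_i=m\}$. Put $n_s=\sum_{m\geq s}r_m$, and let $[n_s]$ be its class in $\bbZ^{Q_0}/\bbZ\delta$. We call the finitely supported sequence $([n_s])_{s\in\bbZ}$ the \emph{profile} of $r$. The flux is diagonal if and only if $\sum_s[n_s]=0$.

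For $n\in\bbZ^{Q_0}$ define
\begin{equation}\label{eq:mu}
\mu(n)\coloneqq\prod_a(-q^{1/2})^{(n^a)^2}\prod_{e:a\to b}(-t_eq^{-1/2})^{n^an^b}
=(-1)^{\langle n,n\rangle}\prod_{e:a\to b}\big(q^{1/2}/t_e\big)^{(n^a-n^b)^2/2}\,.
\end{equation}
The second equality holds on $\sT$, by \eqref{eq:torus}. It shows that $\mu(n)$ depends only on $\pm[n]$. As $\rho_e<1$ and $Q$ is connected, $\deg\mu$ is a positive definite quadratic form on $\bbZ^{Q_0}/\bbZ\delta$.

Write $U_{a,m}$ for an element of $\mathrm U(r^a_m)$ and $u_{a,m}$ for its trace. All integrals over compact groups use the Haar probability measure.

\begin{lem}\label{lem:integrand}
A diagonal flux $r$ with total $n$ contributes $w^nZ(r)$ to $I_N$, where
\begin{equation}\label{eq:Z}
Z(r)=\prod_s\mu(n_s)\int\prod_{a,m}\det(U_{a,m})^{\gamma_a(m)}
\PE\Big[\sum_{a,m}u_{a,m}\bar u_{a,m}-\sum_{a,b,m,m'}\frac{q^{|m-m'|/2}D_{ab}}{1-q}u_{a,m}\bar u_{b,m'}\Big]
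\end{equation}
and
\begin{equation}\label{eq:gamma}
\gamma(m)=mk-B\sum_{s>m}[n_s]\,.
\end{equation}
\end{lem}
\begin{proof}
The factors $\mathsf v$ with zero flux supply the Haar measure. The remaining non-monomial factors give the plethystic exponential. For the monomials we use
\[
\sum_{i,j}\max(m^a_i-m^b_j,0)=\sum_sn^a_s(N-n^b_s)\,.
\]
At level $s$, the exponent of $q^{1/2}/t_e$ is half of
\[
n^a_s(N-n^b_s)+n^b_s(N-n^a_s)=(n^a_s-n^b_s)^2+n^a_s(N-n^a_s)+n^b_s(N-n^b_s)\,.
\]
By \eqref{eq:torus}, the last two terms cancel against the powers of $q$ in $\mathsf v$. The sign at level $s$ is $(-1)^{\langle n_s,n_s\rangle+N\langle n_s,\delta\rangle}$. Modulo $2$, the form $\langle-,\delta\rangle$ descends to $\bbZ^{Q_0}/\bbZ\delta$, so the second exponents sum to zero for a diagonal flux. Finally, the exponent of an eigenvalue with flux $m$ is the relevant entry of
\begin{equation}\label{eq:gamma0}
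mk-\tfrac12B\sum_{m'}|m-m'|\,r_{m'}=mk-\tfrac12B\Big(\sum_{s>m}[n_s]-\sum_{s\leq m}[n_s]\Big)\,,
\end{equation}
which is \eqref{eq:gamma}.
\end{proof}

Consider a monomial $\varphi=\prod_j(\tr U^j)^{\alpha_j}(\tr U^{-j})^{\beta_j}$ on $\mathrm U(r)$, and call $\omega=\sum_jj(\alpha_j+\beta_j)$ its \emph{length}. We need two facts.
\begin{enumerate}
\item[(U1)] $\int\det(U)^c\varphi=0$ if $r|c|>\omega$. This is invariance under the centre.
\item[(U2)] $\int\varphi=\delta_{\alpha\beta}\prod_jj^{\alpha_j}\alpha_j!$ if $r\geq\omega$ \cite[Thm.~2.1]{DE}. These are the moments of independent complex Gaussians $\tr U^j$ of variance $j$.
\end{enumerate}
The argument of $\PE$ in \eqref{eq:Z} has only terms of positive degree. In degrees $\leq E$, it therefore produces only monomials of length $O(E)$. Here and below, implied constants depend only on $Q$, $\rho$ and $k$, and we take $E\geq1$.

\subsection{Stabilisation}
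For a tuple $\lambda=(\lambda^a)_{a\in Q_0}$ of partitions, let $|\lambda|\in\bbN^{Q_0}$ be the vector of their sizes. Take $m\in\bbZ$ and two tuples $\lambda^\pm$ whose sizes $d^\pm$ satisfy $d^+-d^-\in\bbZ\delta$. For large $N$ these data define a diagonal flux: at the node $a$, its entries are the numbers $m+\lambda^{+,a}_i$ and $m-\lambda^{-,a}_i$, and all remaining entries equal $m$. Its total is $mN+d^+_o-d^-_o$. By (U1) and (U2), $Z$ has a limit $Z^{(m)}(\lambda^+,\lambda^-)$ along these fluxes. Put
\begin{equation}\label{eq:Im}
I^{(m)}(w_+,w_-)\coloneqq\sum_{\lambda^+,\lambda^-}Z^{(m)}(\lambda^+,\lambda^-)\,w_+^{d^+_o}w_-^{d^-_o}\,.
\end{equation}

\begin{prop}\label{prop:stab}
Work modulo terms of degree $>E$. The sum defining $I_N$ is finite, and so is the coefficient of each monomial in $w_\pm$ in \eqref{eq:Im}. Only finitely many $I^{(m)}$ are non-zero, and each is a rational function of $w_\pm$ whose denominator is a product of factors $1-w_\pm^j$. There is $N_0=O(E^2)$ such that
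\[
I_N=\sum_{m\in\bbZ}w^{mN}I^{(m)}(w,w^{-1})\qquad\text{for all }N\geq N_0\,.
\]
\end{prop}
\begin{proof}
Suppose that $Z(r)$ has a term of degree $\leq E$. Since $\deg\mu$ is positive definite, $\sum_s\|[n_s]\|=O(E)$. By \eqref{eq:gamma}, $\gamma(m)=mk+O(E)$. Choose a node $b$ with $k_b\neq0$. By (U1), every $m$ with $r^b_m>0$ satisfies $|m|=O(E)$. A flux at another node which lies at distance $l$ outside this range forces $[n_s]\neq0$ for $l$ values of $s$. Hence $r$ is supported in an interval $\mathcal I$ of size $O(E)$, and it has one of finitely many profiles. Neither $\mathcal I$ nor the list of profiles depends on $N$.

Fix such a profile. The fluxes with this profile and support in $\mathcal I$, for all $N$, are
\[
r_m=r^0_m+c_m\delta\,,\qquad c\in\bbN^{\mathcal I}\,,
\]
where $r^0_m$ is the representative of $[n_m]-[n_{m+1}]$ with smallest entry zero. Let $N^0=O(E)$ and $n^0$ be the rank and the total of $r^0$. The profile contributes
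\[
\zeta^{N^0}w^{n^0}\sum_{c}Z(r^0+c\delta)\prod_{m\in\mathcal I}(\zeta w^m)^{c_m}
\]
to $\sum_NI_N\zeta^N$. Both $\gamma$ and the prefactor in \eqref{eq:Z} depend only on the profile. By (U1) and (U2), $Z(r^0+c\delta)$ depends on each $c_m$ only through $\min(c_m,c_*)$, for some $c_*=O(E)$.

It follows that $\sum_NI_N\zeta^N$ is a polynomial in $\zeta$ of degree $O(E^2)$ divided by $\prod_{m\in\mathcal I}(1-\zeta w^m)$. Expand it in partial fractions over $\bbQ(w)$. The coefficient of $(1-\zeta w^m)^{-1}$ is obtained by replacing the sum over $c_m$ with the limit $c_m\to\infty$, summing the other series as rational functions, and setting $\zeta=w^{-m}$. The profile and the numbers $c_{m'}$ with $m'\neq m$ are exactly the data of a pair $\lambda^\pm$. In \eqref{eq:Im}, the number $c_{m\pm j}$ is counted by the variable $w_\pm^j$. This proves the claims about $I^{(m)}$, and shows that the coefficient is $I^{(m)}(w,w^{-1})$.
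\end{proof}

\subsection{Factorisation}
For a tuple of partitions $\lambda$, let now $r^a_j$ be the number of parts of $\lambda^a$ equal to $j\geq1$, and let $n_s=\sum_{j\geq s}r_j$ for $s\geq1$. Put $G_\lambda=\prod_{a,j}\mathrm U(r^a_j)$ and
\[
H_{ab}\coloneqq\sum_{j,j'\geq1}\frac{q^{|j-j'|/2}-q^{(j+j')/2}}{1-q}\,u_{a,j}\bar u_{b,j'}\,.
\]
Define
\begin{equation}\label{eq:C}
C_k(\lambda)\coloneqq\prod_{s\geq1}\mu(n_s)\int_{G_\lambda}\prod_{a,j}\det(U_{a,j})^{(jk+B(n_1+\dots+n_j))_a}
\PE\Big[\sum_{a,j}u_{a,j}\bar u_{a,j}-\sum_{a,b}D_{ab}H_{ab}\Big]\,.
\end{equation}

\begin{prop}\label{prop:factor}
We have
\[
Z^{(m)}(\lambda^+,\lambda^-)=
\begin{cases}
I_{\rm pert}\,C_k(\lambda^+)\,C_{-k}(\lambda^-)&\text{if }Bd^+=mk\,,\\
0&\text{otherwise.}
\end{cases}
\]
\end{prop}
\begin{proof}
Let $n^\pm_s$ be the vectors attached to $\lambda^\pm$. For $s\geq1$, the profile is $[n^+_s]$ at level $m+s$ and $-[n^-_s]$ at level $m+1-s$. So the prefactor in \eqref{eq:Z} is the product of the prefactors of $C_k(\lambda^+)$ and $C_{-k}(\lambda^-)$, and
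\[
\gamma(m)=mk-Bd^+\,,\qquad\gamma(m\pm j)=\gamma(m)\pm jk+B(n^\pm_1+\dots+n^\pm_j)\,.
\]
If $\gamma(m)\neq0$, the limit vanishes by (U1). Otherwise the determinants match those in \eqref{eq:C}, and by (U2) the integral over the matrices $U_{a,m}$ becomes Gaussian.

Put $\widehat D=D/(1-q)$. The traces $u_{\bullet,m}$ have quadratic form $\widehat D$. They couple through $\widehat D$ to the sources $\sum_{j\neq0}q^{|j|/2}u_{\bullet,m+j}$ and $\sum_{j\neq0}q^{|j|/2}\bar u_{\bullet,m+j}$, and the traces of higher powers behave in the same way after applying $\psi_j$. Completing the square gives the factor $\prod_j\psi_j(\det\widehat D)^{-1}=I_{\rm pert}$. It also replaces the kernel $q^{|j-j'|/2}$ between the fluxes $m+j$ and $m+j'$ by
\[
q^{|j-j'|/2}-q^{(|j|+|j'|)/2}\,.
\]
This vanishes when $j$ and $j'$ have opposite signs, and gives $H_{ab}$ otherwise.
\end{proof}

\section{Summation of the monopole sectors}\label{sec:sum}

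We now compute $K_d(k)\coloneqq\sum_{|\lambda|=d}C_k(\lambda)$. Until Section~\ref{sec:hilb} we treat $q$ and the $t_e$ as \emph{independent} variables, and define $\mu$ by the first expression in \eqref{eq:mu}. Then $C_k(\lambda)$ lies in the ring $\mathsf S$ obtained from $\bbQ[\![q^{1/2},t_e]\!]$ by inverting the variables. All the variables have positive degree, so restriction to $\sT$ is a homomorphism $\mathsf S\to\mathsf R$.

\subsection{Stratifications}
Let a reductive group $G$ and a commuting torus act on a smooth variety $M$, and let $\cF$ be an equivariant vector bundle. Suppose that a closed subset $M'\subseteq M$ is a finite union of smooth invariant strata $S$, which can be removed one closed stratum at a time. Write $\cN_S$ for the normal bundle of $S$ and $c_S$ for its rank. The only local cohomology sheaf of $\cF$ along $S$ is in degree $c_S$, and it has a filtration with graded pieces $\cF\otimes\det\cN_S\otimes\Sym^j\cN_S$. The long exact sequences of local cohomology give
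\begin{equation}\label{eq:strata}
\sum_i(-1)^iH^i_{M'}(M,\cF)^G=\sum_S(-1)^{c_S}\chi\big(S,\cF\otimes\det\cN_S\otimes\Sym\cN_S\big)^G\,;
\end{equation}
see \cite{Te,HL}. This is an identity of torus characters whenever the weight spaces on the right are finite-dimensional, as they are in each use below.

Let $G_d=\prod_a\mathrm{GL}(d_a)$, with standard representations $V_a$ and Lie algebra $\mathfrak g_d$. Let $\Rep_d=\bigoplus_{e:a\to b}\Hom(V_a,V_b)$, with no relations imposed. We write $L_k$ also for $\bigotimes_a(\det V_a)^{k_a}$. For a smooth quotient stack $\mathfrak M$ with cotangent class $\bbL$, set
\[
\chi_{-y}(\mathfrak M,L_k)\coloneqq\sum_{j\geq0}(-y)^j\chi\big(\mathfrak M,L_k\otimes\wedge^j\bbL\big)\,.
\]
Our main object is
\begin{equation}\label{eq:J}
J_d\coloneqq\chi_{-y}\big([\Rep_d/G_d],L_k\big)=\int_{\prod_a\mathrm U(d_a)}L_k\cdot\PE\Big[y\sum_aV_a\overline V_a+(1-y)\sum_{e:a\to b}t_eV_a\overline V_b\Big]\,.
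\end{equation}
The coefficient of each monomial in the $t_e$ is a rational function of $y$. The scalar matrices act trivially on $\Rep_d$, so $J_d=0$ unless $k\cdot d=0$.

\subsection{Nilpotent orbits}

\begin{prop}\label{prop:nilp}
In $\mathsf S$ we have $K_d(k)=q^{-\langle d,d\rangle/2}J_d\big|_{y=q^{-1}}$, where the rational coefficients are expanded around $q=0$.
\end{prop}
\begin{proof}
We first rewrite $C_k(\lambda)$. Define the characters
\[
V^\lambda_a\coloneqq\sum_{j\geq1}u_{a,j}\big(q^{(j-1)/2}+q^{(j-3)/2}+\dots+q^{-(j-1)/2}\big)
\]
of $G_\lambda\times\mathrm{SL}_2$. By the Clebsch--Gordan rule, $H_{ab}$ is the character of the highest weight vectors in $V^\lambda_a\overline{V^\lambda_b}$, and $\overline{H_{ba}}$ is that of the lowest weight vectors. Hence
\begin{equation}\label{eq:CG}
(1-q^{-1})V^\lambda_a\overline{V^\lambda_b}=H_{ab}-q^{-1}\overline{H_{ba}}\,.
\end{equation}
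Both $H_{ab}$ and $H_{ba}$ have rank $h_{ab}=\sum_sn^a_sn^b_s$. A pair of parts $j,j'$ contributes $\min(j,j')$ weights to $H_{ba}$, whose exponents of $q$ add up to $(jj'-\min(j,j'))/2$. So
\begin{equation}\label{eq:detH}
\det H_{ba}=q^{(d_ad_b-h_{ab})/2}\prod_j\det(U_{b,j})^{n^a_1+\dots+n^a_j}\det(U_{a,j})^{-n^b_1-\dots-n^b_j}\,.
\end{equation}
Apply $1-x=-x(1-x^{-1})$ to each weight of $(q/t_e)H_{ba}$. By \eqref{eq:CG}, the factor of an arrow $e:a\to b$ in \eqref{eq:C} becomes
\[
(-t_eq^{-1/2})^{h_{ab}}\PE\Big[t_eH_{ab}-\frac{q}{t_e}H_{ba}\Big]
=q^{h_{ab}/2}\det(H_{ba})\,\PE\big[(1-q^{-1})t_eV^\lambda_a\overline{V^\lambda_b}\big]\,.
\]
In the product over all arrows, the determinants from \eqref{eq:detH} cancel those involving $B$ in \eqref{eq:C}. With $\Phi(V)\coloneqq L_k\cdot\PE[(1-q^{-1})\sum_{e:a\to b}t_eV_a\overline V_b]$, we obtain
\begin{equation}\label{eq:C2}
C_k(\lambda)=q^{\frac12\sum_{e:a\to b}d_ad_b}\int_{G_\lambda}\Phi(V^\lambda)\prod_a(-q^{1/2})^{h_{aa}}\PE\Big[\sum_ju_{a,j}\bar u_{a,j}-H_{aa}+qH_{aa}\Big]\,.
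\end{equation}

Expand $\Phi$ in the $t_e$. By linearity, it is enough to sum the integrals in \eqref{eq:C2} when $\Phi$ is a finite-dimensional representation of $G_d$. Let $\bbC^\times$ scale $\mathfrak g_d$ so that linear functions have character $q^{-1}$. The graded module $(\bbC[\mathfrak g_d]\otimes\Phi)^{G_d}$ is finitely generated over the polynomial ring $\bbC[\mathfrak g_d]^{G_d}$, and has Hilbert series
\begin{equation}\label{eq:hs}
\int_{\prod_a\mathrm U(d_a)}\Phi(V)\PE\Big[q^{-1}\sum_aV_a\overline V_a\Big]\,.
\end{equation}
The Euler characteristic of its local cohomology at the origin is the same rational function expanded around $q=0$. Indeed, this is clear for free modules, and the general case follows from a finite free resolution. The invariants of positive polynomial degree cut out the nilpotent cone. So this Euler characteristic is the left-hand side of \eqref{eq:strata}, with $M=\mathfrak g_d$ and $M'$ the nilpotent cone.

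Stratify $M'$ by orbits, which are labelled by the tuples $\lambda$ of size $d$. By the Jacobson--Morozov theorem, the reductive part of a stabiliser in $G_d\times\bbC^\times$ is, up to a double cover, the complexification of $G_\lambda\times\mathrm U(1)$. It acts on $V_a$ with character $V^\lambda_a$. The normal space to the orbit has character $\sum_aqH_{aa}$, and the centraliser in $\mathfrak g_d$ has character $\sum_a\overline{H_{aa}}$. In the term of \eqref{eq:strata} attached to $\lambda$:
\begin{itemize}
\item the symmetric algebra of the normal space gives $\PE[\sum_aqH_{aa}]$;
\item the cohomology of the unipotent radical of the centraliser gives $\PE[\sum_{a,j}u_{a,j}\bar u_{a,j}-\sum_aH_{aa}]$;
\item the sign and the determinant give $\prod_aq^{d_a^2/2}(-q^{1/2})^{h_{aa}}$, by \eqref{eq:detH}.
\end{itemize}
The integrals in \eqref{eq:C2} therefore add up to $q^{-\frac12\sum_ad_a^2}$ times \eqref{eq:hs}. Comparing with \eqref{eq:J} finishes the proof.
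\end{proof}

\subsection{Wall-crossing}
Let $k\cdot d=0$, and let $\Rep^{\rm ss}_d$ be the $k$-semistable locus. In this subsection the vertex $o$ may be chosen freely. Let $M_d$ be the moduli space of pairs $(V,v)$ in which $V\in\Rep^{\rm ss}_d$, and $v\in V_o$ lies in no proper subrepresentation $V'$ with $k\cdot\dim V'=0$. It is smooth of dimension $d_o-\langle d,d\rangle$, and projective over the affine quotient of $\Rep_d$ \cite{ER}. Put
\[
J^\fr_d\coloneqq\chi_{-y}(M_d,L_k)\,.
\]
This is a polynomial in $y$, and $J^\fr_0=1$.

\begin{prop}\label{prop:wall}
For $k\cdot d=0$,
\begin{equation}\label{eq:rec}
J_d=\sum_{\substack{d'+d''=d\\k\cdot d'=0}}y^{d''_o-\langle d',d''\rangle}J^\fr_{d'}\,J_{d''}\,.
\end{equation}
\end{prop}
\begin{proof}
We apply \eqref{eq:strata} twice, with $M'=M$, to strata of the following shape. A cocharacter $\nu$ of $G_d$ splits $V=V^{(1)}\oplus\dots\oplus V^{(l)}$ into pieces of increasing weight. Let $G^0$ be its centraliser, and let $G^+$ be the stabiliser of the flag $V^{(1)}\subset V^{(1)}\oplus V^{(2)}\subset\cdots$. The stratum is $S=G_d\times_{G^+}S^+$, where $S^+$ consists of the points compatible with the flag whose associated graded lies in a given open subset $S^0$ of the $\nu$-fixed subspace.

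On $S^0$, the cotangent class of the ambient stack is $\bbL_{[S^0/G^0]}+\bbL^++\cN_S^\vee$. Here $\bbL^+$ is the class of the linear functions on the fibres of $S^+\to S^0$, minus the dual of the nilradical of $\mathrm{Lie}\,G^+$. Both $\bbL^+$ and $\cN_S$ have strictly positive $\nu$-weights. The stratum contributes to $\chi_{-y}$ the Euler characteristic, on $[S^0/G^0]$, of
\[
L_k\cdot\PE\big[-y\bbL_{[S^0/G^0]}\big]\cdot\PE\big[(1-y)\bbL^++\cN_S\big]\cdot\sum_{j=0}^{c_S}(-1)^jy^{c_S-j}\wedge^j\cN_S\,.
\]
Only the part of $\nu$-weight zero survives. The contribution is therefore zero if $L_k$ has positive weight. If $L_k$ has weight zero, it is $y^{c_S}\chi_{-y}([S^0/G^0],L_k)$.

First take the Harder--Narasimhan stratification of $\Rep_d$ \cite{Re}. An unstable stratum has graded pieces of dimension vectors $d^{(i)}$ and increasing slopes $\nu_i=k\cdot d^{(i)}/\sum_ad^{(i)}_a$. Take the weights of $\nu$ to be positively proportional to the $\nu_i$. The weight of $L_k$ is then proportional to $\sum_{i,a}\nu_i^2d^{(i)}_a>0$. Hence
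\begin{equation}\label{eq:ss}
J_d=\chi_{-y}\big([\Rep^{\rm ss}_d/G_d],L_k\big)\,.
\end{equation}

Replacing $\Rep^{\rm ss}_d$ by $\Rep^{\rm ss}_d\times V_o$ inserts the factor $\PE[(1-y)\overline V_o]$ in \eqref{eq:ss}. Only its constant term is invariant under scalar matrices, so the value is still $J_d$. Semistable representations form an abelian category. Each pair $(V,v)$ thus has a smallest subrepresentation $V'$ which contains $v$ and satisfies $k\cdot\dim V'=0$. Stratify by $d'=\dim V'$, as in \cite{ER}.

These strata have the shape above, with $\nu$ of weight $0$ on $V'$ and weight $1$ on $V/V'$. Indeed, $G_d\times_{G^+}S^+$ maps properly and injectively to the complement of the strata with smaller $d'$. The map is an immersion, because a morphism $V'\to V/V'$ that kills $v$ is zero. Here $L_k$ has weight zero, the codimension is $d''_o-\langle d',d''\rangle$, and
\[
[S^0/G^0]=M_{d'}\times[\Rep^{\rm ss}_{d''}/G_{d''}]\,.
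\]
Summing over strata and using \eqref{eq:ss} for $d''$ gives \eqref{eq:rec}.
\end{proof}

\subsection{Hilbert schemes of points}\label{sec:hilb}
From now on we set $y=q^{-1}$ and restrict to $\sT$. This is where the superpotential enters.

We recall Nekrasov's formula. Write $[x]=x^{1/2}-x^{-1/2}$. For a virtual character without constant term, let $\widehat{\mathsf a}(\sum_xc_xx)=\prod_x[x]^{-c_x}$. Let $\pi\in\bbZ[x_1,x_2,x_3]$ be the character of a zero-dimensional monomial subscheme of $\bbC^3$, of length $|\pi|$, and put $q=x_1x_2x_3$. Its virtual cotangent space is
\[
\mathsf V_\pi=\bar\pi-q\pi-\pi\bar\pi\prod_{i=1}^3(1-x_i)\,.
\]
This has no constant term, and the Zariski tangent space to the Hilbert scheme at $\pi$ has no non-zero invariant vector \cite[Sec.~4]{MNOP}. Okounkov's theorem \cite[Thm.~3.3.5]{Ok} (see also \cite{FMR}) states that
\[
\sum_\pi(-z)^{|\pi|}\,\widehat{\mathsf a}(\mathsf V_\pi)=\PE\bigg[\frac{1}{[q^{1/2}z][q^{1/2}z^{-1}]}\prod_{i=1}^3\frac{[q/x_i]}{[x_i]}\bigg]\,.
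\]
With $z=q^{-1/2}w$, it reads
\begin{equation}\label{eq:nekrasov}
\sum_\pi(-q^{-1/2}w)^{|\pi|}\,\widehat{\mathsf a}(\mathsf V_\pi)=\PE\Big[\phi(x)\sum_{n\geq1}(1-q^{-n})w^n\Big]\,,\qquad
\phi(x)\coloneqq\frac{1}{1-q}\prod_{i=1}^3\frac{1-q/x_i}{1-x_i}\,.
\end{equation}
By localisation, \eqref{eq:fn} is
\begin{equation}\label{eq:fnloc}
f_n(k)=\sum_{p\in X_k^{\sT}}(L_k|_p)^n\,\phi(x_p)\,.
\end{equation}

\begin{prop}\label{prop:framed}
Let $k$ be generic. Then $J^\fr_d=0$ unless there is a $k$-semistable $A$-module of dimension $d$, and
\[
\sum_{n\geq0}q^{-\langle n\delta,n\delta\rangle/2}J^\fr_{n\delta}\,w^n=\PE\Big[\sum_{n\geq1}(1-q^{-n})f_n(k)\,w^n\Big]\,.
\]
\end{prop}
\begin{proof}
The function $\tr W$ on $M_d$ has character $q$. So $J^\fr_d$ is the Euler characteristic of the equivariant complex with terms $q^{-j}\Omega^j_{M_d}\otimes L_k$ and differential $d(\tr W)\wedge$. This complex is exact away from the critical scheme, which parametrises the pairs $(V,v)$ in which $V$ is an $A$-module. The first claim follows.

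Let $d=n\delta$ and $M=M_d$. By Lemma~\ref{lem:nef} and the remark after it, a critical point is a sheaf of length $n$ on $X_k$ together with a section generating it. In other words, it is a point of $\Hilb^n(X_k)$. The equivalence $\Psi$ also identifies flat families over the dual numbers, so the Zariski tangent spaces agree equivariantly. By Lemma~\ref{lem:onto}, the $\sT$-fixed part of the critical scheme is therefore finite and reduced. Its points are the tuples $(\pi_p)$ of monomial subschemes of total length $n$.

At such a point $V_a=\sum_p\mathsf L_{ap}\pi_p$. Since $\sum_ak_a=0$, the fibre of $L_k$ is $\prod_p(L_k|_p)^{|\pi_p|}$. The cotangent space of $M$ has character
\[
\Omega=\overline V_o+\sum_{e:a\to b}t_eV_a\overline V_b-\sum_aV_a\overline V_a\,,
\]
and \eqref{eq:diag} gives
\begin{equation}\label{eq:vir}
\Omega-q\overline\Omega=\overline V_o-qV_o-\sum_{a,b}D_{ab}V_a\overline V_b=\sum_p\mathsf V_{\pi_p}\,.
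\end{equation}

Now localise to the smooth projective fixed locus $M^\sT$. There $d(\tr W)$ is a section of the summand $\Omega_q\subset\Omega_M|_{M^\sT}$ of character $q$, and its zero scheme is the finite reduced set just described. As \eqref{eq:vir} has no constant term, the rank $l$ of $\Omega_q$ at a zero equals the local dimension of $M^\sT$. The section is thus transverse, and the Koszul complex of $q^{-1}\Omega_q$ localises to its zeros with signs $(-1)^l$. Apart from the fibre of $L_k$, each zero contributes
\[
(-1)^l\,\frac{(1-q^{-1})^l}{(1-q)^l}\prod_{x\neq1,q}\frac{1-x/q}{1-x}
=q^{-l}\prod_{x\neq1,q}\Big(-q^{-1/2}\frac{[q/x]}{[x]}\Big)
=(-q^{-1/2})^{\dim M}\,\widehat{\mathsf a}(\Omega-q\overline\Omega)\,,
\]
where $x$ runs over the weights of $\Omega$. Since $\dim M=n-\langle d,d\rangle$ and $\langle d,d\rangle$ is even,
\[
q^{-\langle d,d\rangle/2}J^\fr_d=\sum_{(\pi_p)}\prod_p\big(-q^{-1/2}L_k|_p\big)^{|\pi_p|}\,\widehat{\mathsf a}(\mathsf V_{\pi_p})\,.
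\]
The result follows from \eqref{eq:nekrasov} and \eqref{eq:fnloc}.
\end{proof}

\begin{thm}\label{thm:monopole}
Let $k$ be generic. On $\sT$ we have $K_d(k)=0$ unless there is a $k$-semistable $A$-module of dimension $d$, and
\[
\sum_{n\geq0}K_{n\delta}(k)\,w^n=\PE\Big[\sum_{n\geq1}f_n(k)\,w^n\Big]\,.
\]
\end{thm}
\begin{proof}
By Proposition~\ref{prop:nilp} we may work with $J_d$, and assume that $k\cdot d=0$ and $d\neq0$. Choose $o$ with $d_o>0$. Then \eqref{eq:rec} expresses $(1-q^{-d_o})J_d$ as a sum of terms with $d'\neq0$. By induction and Proposition~\ref{prop:framed}, a non-zero term requires semistable $A$-modules of dimensions $d'$ and $d''$. Their direct sum is semistable of dimension $d$. This proves the first claim.

If $d=n\delta$, Lemma~\ref{lem:nef} applied to this direct sum shows that $d',d''\in\bbN\delta$. Write $K(w)$ for the left-hand side of the second claim. The Euler form is symmetric on $\bbZ\delta$, so \eqref{eq:rec} and Proposition~\ref{prop:framed} give
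\[
K(w)=\PE\Big[\sum_{n\geq1}(1-q^{-n})f_n(k)\,w^n\Big]\,K(w/q)\,.
\]
The claimed series is the unique solution of this equation with constant term one.
\end{proof}

\begin{rmk}
For chiral quivers, $K_d(k)$ need not vanish outside $\bbN\delta$. Take the $\bbC^3/\bbZ_3$ quiver, with three arrows $a\to a+1$ for each $a\in\bbZ/3$, and let $k=(-2,1,1)$ and $d=(1,2,0)$. The stack in \eqref{eq:ss} is then $\bbP^2\times B\bbC^\times$, with $L_k=\cO(1)$. Hence $(1-y)J_d$ is the character of $H^0(\bbP^2,\cO(1))$.
\end{rmk}

\section{Comparison with supergravity}\label{sec:comparison}

Throughout this section the levels are generic.

\subsection{The large \texorpdfstring{$N$}{N} limit}
For $j=1,2$ and $n\in\bbZ$, let $\Sigma_j^{[n]}$ be the coefficient of $w^n$ in the series $\Sigma_j$ attached to the cone \eqref{eq:Y}.

\begin{lem}\label{lem:charged}
For $n\geq1$,
\[
f_n(\pm k)=\Sigma_2^{[\pm n]}+\frac{1-2q}{1-q}\,\Sigma_1^{[\pm n]}\,.
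\]
\end{lem}
\begin{proof}
The slice of $\sigma$ at height $\pm n$ is the polyhedron $n\cP_{\pm k}$. So $\Sigma_1^{[\pm n]}$ counts its vertices, and $\Sigma_2^{[\pm n]}$ counts the lattice points interior to its edges. By (D2), the vertices have characters $(L_{\pm k}|_p)^n$, and the edges at $p$ have primitive directions $x_{p,i}$. When $x_1x_2x_3=q$, clearing denominators shows that
\[
\phi(x)=\frac{1-2q}{1-q}+\sum_{i=1}^3\frac{x_i}{1-x_i}\,.
\]
Insert this in \eqref{eq:fnloc}. The first term counts the vertices. An unbounded edge contributes the geometric series of its interior points. A bounded edge of direction $x$ and length $l$ contributes the character of its first vertex times
\[
\frac{x}{1-x}+x^l\,\frac{x^{-1}}{1-x^{-1}}=x+\dots+x^{l-1}\,.\qedhere
\]
\end{proof}

In particular, all terms of $f_n(\pm k)$ have degree at least $\varepsilon n$, for some $\varepsilon>0$.

\begin{thm}\label{thm:limit}
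There is a constant $C$ such that, for $N\geq C(E+1)^2$ and modulo terms of degree $>E$,
\[
I_N=I_{\rm pert}\cdot\PE\Big[\sum_{n\geq1}\big(f_n(k)\,w^n+f_n(-k)\,w^{-n}\big)\Big]\,.
\]
\end{thm}
\begin{proof}
By the finiteness in Proposition~\ref{prop:stab}, we may group the terms of \eqref{eq:Im} according to $d^\pm$. Proposition~\ref{prop:factor} then gives
\begin{equation}\label{eq:grouped}
I^{(m)}(w_+,w_-)=I_{\rm pert}\sum_{\substack{d^+-d^-\in\bbZ\delta\\Bd^+=mk}}K_{d^+}(k)\,K_{d^-}(-k)\,w_+^{d^+_o}w_-^{d^-_o}\,.
\end{equation}
Consider a non-zero term, and note that $Bd^-=Bd^+=mk$. By Theorem~\ref{thm:monopole}, there are $(\pm k)$-semistable $A$-modules of dimensions $d^\pm$.

If $m\geq0$, the bundle $L_{Bd^+}=L_k^m$ on $X_k$ is nef over $X_0$, so $d^+\in\bbN\delta$ by Lemma~\ref{lem:nef}. If $m\leq0$, the same argument on $X_{-k}$ gives $d^-\in\bbN\delta$. In both cases $mk=0$. Hence $m=0$, and both $d^+$ and $d^-$ lie in $\bbN\delta$. We conclude that $I^{(m)}=0$ for $m\neq0$, and that
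\[
I^{(0)}(w_+,w_-)=I_{\rm pert}\cdot\PE\Big[\sum_{n\geq1}\big(f_n(k)\,w_+^n+f_n(-k)\,w_-^n\big)\Big]\,.
\]
Modulo degrees $>E$ this is a polynomial in $w_\pm$. Proposition~\ref{prop:stab} completes the proof.
\end{proof}

\subsection{The neutral sector}
It remains to compare $I_{\rm pert}$ with the coefficient of $w^0$ in \eqref{eq:sugra}.

\begin{lem}\label{lem:neutral}
The link $Y_7$ is smooth if and only if the sides of $\Delta$ are primitive. In that case
\[
\Sigma_1^{[0]}=0\,,\qquad\Sigma_2^{[0]}=\sum_\xi\frac{t^\xi}{1-t^\xi}\,,\qquad b_2(Y_7)+2=|Q_0|\,,
\]
where $\xi$ runs over the primitive generators of the rays of $\sigma_0$.
\end{lem}
\begin{proof}
For a lattice point $\alpha\in\Delta$, let $\nu^\pm_\alpha$ be the linear form on $\Lambda$ given by the perfect matching of the corresponding divisor of $X_{\pm k}$. By (D2), these forms are non-negative on $\sigma$ and define all its facets. Both $\nu^+_\alpha$ and $\nu^-_\alpha$ restrict to $\alpha$ on the hyperplane $n=0$, and they coincide when $\alpha$ is a corner.

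Suppose that $\alpha$ is interior to a side with corners $\alpha'$ and $\alpha''$. Then
\[
\nu^\pm_\alpha=b'\nu_{\alpha'}+b''\nu_{\alpha''}+c_\pm n\,,\qquad b',b''>0\,.
\]
As $\nu^\pm_\alpha$ defines a facet of $\cP_{\pm k}$, we must have $c_+<0<c_-$. So four distinct facets with linearly dependent equations contain the ray of $\sigma_0$ dual to this side. Hence $Y$ is singular away from its apex.

Suppose now that the sides are primitive. At a non-zero point of $\sigma_0$, the only forms that can vanish are those of one corner or of two adjacent corners. The second case occurs exactly on the rays of $\sigma_0$. Points of these rays are thus interior to two-dimensional faces of $\sigma$, and all other non-zero points of $\sigma_0$ are interior to larger faces. This gives the formulas for $\Sigma_1^{[0]}$ and $\Sigma_2^{[0]}$. Every ray of $\sigma$ then passes through a vertex of $\cP_k$ or $\cP_{-k}$. These vertices are smooth lattice vertices at height $\pm1$, so $Y_7$ is smooth.

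If $\alpha$ is interior to $\Delta$, then $\nu^+_\alpha\neq\nu^-_\alpha$. Otherwise the facet would meet both $n>0$ and $n<0$, and would contain a non-zero point of $\sigma_0$, on which $\alpha$ is positive. If $\Delta$ has $\beta$ corners and $\iota$ interior lattice points, $\sigma$ therefore has $\beta+2\iota$ facets. By Pick's formula and (D1), this number is $|Q_0|+2$. The second Betti number of the link is the number of facets minus four \cite{Le}.
\end{proof}

\begin{thm}\label{thm:sugra}
If $Y_7$ is smooth, then $I_N=\PE[i_Y]$ modulo terms of degree $>E$, for all $N\geq C(E+1)^2$.
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:D} and~\ref{lem:neutral},
\[
I_{\rm pert}=\PE\Big[\sum_\xi\frac{t^\xi}{1-t^\xi}-|Q_0|\frac{q}{1-q}\Big]
=\PE\Big[\Sigma_2^{[0]}+\frac{1-2q}{1-q}\,\Sigma_1^{[0]}-\big(b_2(Y_7)+2\big)\frac{q}{1-q}\Big]\,.
\]
Combine this with Lemma~\ref{lem:charged} and Theorem~\ref{thm:limit}.
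\end{proof}

\subsection{Examples}

\begin{example}[$M^{1,1,1}$]
The $\bbC^3/\bbZ_3$ quiver is geometrically consistent, with $\rho_e=2/3$. Its levels are generic whenever $k_1k_2k_3\neq0$. For $k=(-2,1,1)$, the fourfold $Y$ is the anticanonical cone over $\bbP^2\times\bbP^1$, and $Y_7=M^{1,1,1}$. Specialise to $t_e=q^{1/3}$ and $w=1$. The lattice points of character $q^l$ fill a triangular prism with $6$ vertices and $24l-9$ points interior to edges, and $b_2(Y_7)=1$. Hence
\[
i_Y=\frac{18q}{(1-q)^2}\,,\qquad\lim_{N\to\infty}I_N=\prod_{j\geq1}(1-q^j)^{-18j}\,.
\]
This agrees with the specialisation of the supergravity index in \cite[Eq.~(3.19)]{ES}.
\end{example}

\begin{example}[$Q^{2,2,2}$]
Take the quiver of local $\bbP^1\times\bbP^1$ with two arrows $a\to a+1$ for each $a\in\bbZ/4$, with $\rho_e=1/2$ and $k=(-1,-1,1,1)$. In a $k$-semistable module of dimension $\delta$, none of the pairs of arrows $1\to2$, $2\to3$, $3\to4$ can vanish. The possible supports of proper non-zero submodules are then $\{4\}$, $\{3,4\}$ and $\{2,3,4\}$, on which $k$ is positive. So $k$ is generic, and by rotation so is $-k$. Here $Y$ is the anticanonical cone over $(\bbP^1)^3$. For $t_e=q^{1/4}$ and $w=1$, the slices are cubes of side $2l$, and $i_Y=16q/(1-q)^2$.
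\end{example}

\subsection{Non-diagonal monopoles}
For the $\bbC^3/\bbZ_3$ quiver, the integrand of \eqref{eq:index} is not single-valued for general fluxes. This parity anomaly is cancelled by mixed Chern--Simons terms \cite{BCC}. These insert the factor
\[
\prod_{a,i}(z^a_i)^{(\kappa\mathfrak m)_a}\,,\qquad\mathfrak m_a=\sum_im^a_i\,,
\]
where $\kappa$ is a symmetric matrix with $\kappa\delta=0$ and $\kappa+B/2$ integral. The factor is trivial for diagonal fluxes. Every cyclically symmetric choice of $\kappa$ is definite on $\bbR^3/\bbR\delta$; an example is $\kappa_{aa}=3$, $\kappa_{ab}=-3/2$, used in \cite{Zh}.

\begin{prop}\label{prop:nondiag}
For the $\bbC^3/\bbZ_3$ quiver, suppose that $\kappa$ is definite on $\bbR^3/\bbR\delta$. Then the total contribution of the non-diagonal fluxes tends to zero coefficientwise as $N\to\infty$. Hence the index summed over all fluxes converges to $\PE[i_Y]$.
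\end{prop}
\begin{proof}
Fix the class $[\mathfrak m]=\sum_s[n_s]\neq0$, and let $w$ count $\mathfrak m_o$. For this quiver $\langle-,\delta\rangle$ is even. By \eqref{eq:gamma0}, the only change in Lemma~\ref{lem:integrand} is that the constant vector $(\kappa+B/2)\mathfrak m$ is added to $\gamma(m)$. In particular, only finitely many classes $[\mathfrak m]$ contribute in degrees $\leq E$.

The proofs of Propositions~\ref{prop:stab} and~\ref{prop:factor} use only that $\gamma$ depends on the profile alone, that $\gamma(m)-mk$ is bounded, and the formula for $\gamma(m\pm j)-\gamma(m)$. They therefore give \eqref{eq:grouped}, with the conditions of summation replaced by
\[
[d^+]-[d^-]=[\mathfrak m]\,,\qquad Bd^+=mk+(\kappa+B/2)\mathfrak m\,.
\]
A non-zero term has $k\cdot d^\pm=0$. So $[d^+]$, $[d^-]$ and $[\mathfrak m]$ lie on the line $k^\perp/\bbR\delta$, on which the alternating form $B$ vanishes. Pairing the second condition with $\mathfrak m$ gives $\mathfrak m\cdot\kappa\mathfrak m=0$, which contradicts definiteness.
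\end{proof}

\end{document}
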